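\documentclass[a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\angles}[1]{\left\langle #1\right\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title[Rational rank by substitution]
{A substitution proof of the rational rank bound for solutions of
differential and $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34M25 (Primary), 39A13 (Secondary)}
\keywords{Rational rank; Generalized power series; Differential equation;
$q$-difference equation; Initial form.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cano and Fortuny Ayuso that a
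generalized power series solving a differential or $q$-difference equation
of order $n$ has at most $n$ rationally independent exponents modulo those of
the equation. One substitution of monomials replaces the linearization of the
equation. It also leads to self-contained proofs of their convergence and
completion theorems. In one case, which concerns the operator $d/dx$ and
coefficients with irrational exponents, the bound as originally stated is
false, and we show that the optimal bound there is $n+1$ for $n\geq2$.
\end{abstract}
\maketitle

\section{Introduction}

A differential equation leaves little freedom to the exponents of its series
solutions. Ostrowski~\cite{Ost} proved that the exponents of a Dirichlet series
satisfying an algebraic differential equation lie in a finitely generated
group. Grigoriev and Singer~\cite{GS} obtained the same conclusion in the field
$\Omega$ of complex power series whose real exponents increase to infinity. For
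transseries, a bound in terms of the order of the equation is due to van der
Hoeven~\cite[Corollary 8.38]{vdH}.

Cano and Fortuny Ayuso~\cite{CF} consider equations
$P(s,s',\ldots,s^{(n)})=0$ with $0\neq P\in\Omega[y_0,\ldots,y_n]$, where $s'$
stands for one of $ds/dx$, $x\,ds/dx$, or $s(qx)$ with $|q|\neq0,1$. Write
$\supp$ for the set of exponents of $x$ that occur, and $\angles{E}$ for the
$\QQ$-span of $E\subset\RR$. Their main theorem asserts that every solution
$s\in\Omega$ satisfies
\begin{equation}\label{eq:bound}
  m(s):=\dim_{\QQ}\frac{\angles{\supp s\cup\supp P}}{\angles{\supp P}}\leq n .
\end{equation}
Their proof, the only one over $\Omega$ that we know of, follows the plan of
Ostrowski's. An induction on the degree of $P$ makes the solution non-singular,
the solution is truncated and the error estimated, and the dominant terms of the
linearized equation are examined. Derivations attached to the independent
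exponents then produce a Vandermonde system.

Our proof (Theorem~\ref{th:rank}) needs no induction on the degree, truncation,
linearization or derivation. Suppose that an exponent $\mu$ of $s$ is
independent of the earlier ones and of $\supp P$. Then $x^\mu$ may be replaced
by $x^\mu+t\,x^\nu+\cdots$, with $\nu>\mu$, without changing $P$ or the leading
term of any series. So the initial form of $P$ at $s$, a non-zero complex
polynomial in $n+1$ variables, is constant in a direction determined by $\mu$.
As it vanishes at the origin, it cannot be constant in $n+1$ independent
directions.

The statement itself needs one correction. Call the pair $(P,s)$
\emph{exceptional} if the operator is $d/dx$, some coefficient of $P$ is not
constant, and
\[
  1\in\angles{\supp s\cup\supp P}\setminus\angles{\supp P}.
\]
This never happens for the Euler or $q$-difference operators, nor when the
coefficients of $P$ are Puiseux series. We prove \eqref{eq:bound} for all
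non-exceptional pairs, and for all pairs if $n\leq1$. For each $n\geq2$ we
construct an exceptional pair with $m(s)=n+1$, and we prove that no larger value
occurs.

Two further theorems of \cite{CF} concern the case $m=n$: solutions of
polynomial equations converge, and admissible initial segments extend to
solutions. There, the first is deduced from the criteria of
\cite{Mal,GG,GGL}, and the second from an inductive computation of indicial
polynomials. We derive both (Theorems~\ref{th:conv} and~\ref{th:compl}) from
the same invariance, using the classical methods of majorants and of
Newton--Puiseux. No result is quoted from the literature in any of the proofs.

The choice of the independent exponents and the Vandermonde argument are taken
from \cite{CF}. The closest precedent of our invariance lemma is
\cite[Lemma 6]{CF}, which amounts to its infinitesimal form for admissible
polynomials and serves there only for the completion theorem. Initial forms are
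the dominant parts of \cite{ADH}. Substitutions that multiply each monomial by
a unit are also standard: see \cite[Section 3]{KP} and \cite{KS}, and
\cite{BKKPS} for their relation with derivations. Our contribution is to obtain
the invariance by such a substitution, and the bound directly from the
invariance.

The lemma is proved in Section~\ref{sec:lemma}. The bound and the convergence
theorem are deduced in Section~\ref{sec:rank}, and the completion theorem in
Section~\ref{sec:compl}. Section~\ref{sec:ex} contains the counterexamples.

\section{Notation and an Invariance Lemma}\label{sec:lemma}

The elements of $\Omega$ are the series $s=\sum c_\alpha x^\alpha$, with
$c_\alpha\in\CC$ and $\alpha\in\RR$, which have finitely many terms below any
given exponent. The least exponent is $\ord s$, and $\ord0=\infty$. The symbol
$o(1)$ denotes a series of positive order, or a vector or polynomial made of
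such series. We fix a non-zero $P\in\Omega[y_0,\ldots,y_n]$ and abbreviate
$P(s)=P(s,s',\ldots,s^{(n)})$. We call $P$ \emph{autonomous} if its
coefficients are constant and the operator is $d/dx$.

As in \cite{CF}, write
$(x^\alpha)^{(\kappa)}=\delta_\alpha^{(\kappa)}x^{\alpha-\eps\kappa}$, where
\[
\begin{array}{c|ccc}
  s' & ds/dx & x\,ds/dx & s(qx)\\ \hline
  \eps & 1&0&0\\
  \delta_\alpha^{(\kappa)} & \alpha(\alpha-1)\cdots(\alpha-\kappa+1)
     & \alpha^\kappa & q^{\kappa\alpha}
\end{array}
\]
and a value of $\log q$ has been chosen. Put
$\delta_\alpha=\delta_\alpha^{(1)}$ and
\[
  v(\alpha)=\big(\delta_\alpha^{(0)},\ldots,\delta_\alpha^{(n)}\big)\in\CC^{n+1}.
\]
The map $\alpha\mapsto\delta_\alpha$ is injective, and
$\delta_\alpha^{(\kappa)}$ is a monic polynomial of degree $\kappa$ in
$\delta_\alpha$. By Vandermonde's determinant, \emph{the vectors $v(\alpha)$
for any $n+1$ distinct values of $\alpha$ form a basis of $\CC^{n+1}$.}

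For $s\in\Omega$ and $\nu\in\RR$, the polynomial
\[
  P_{s,\nu}(y)=P\big(s+x^{\nu}y_0,\ s'+x^{\nu-\eps}y_1,\ \ldots,\
  s^{(n)}+x^{\nu-\eps n}y_n\big)
\]
is non-zero. Let $x^\lambda$ be the lowest power of $x$ in it. The coefficient
of $x^\lambda$ is a non-zero polynomial $F_{s,\nu}\in\CC[y_0,\ldots,y_n]$, the
\emph{initial form}. Thus
\begin{equation}\label{eq:initial}
  P_{s,\nu}\big(y+o(1)\big)=x^\lambda\big(F_{s,\nu}(y)+o(1)\big),
  \qquad y\in\CC^{n+1}.
\end{equation}

An exponent $\mu\in\supp s$ is \emph{new} if it is not in the $\QQ$-span of
$\supp P$, $\eps$ and the smaller exponents of $s$. A polynomial $F$ is
\emph{invariant along} $w$ if $F(y+tw)=F(y)$ for all $t\in\CC$.

\begin{lemma}\label{le:inv}
Let $s=\sum c_\alpha x^\alpha\in\Omega$, $\mu\in\supp s$ and $\nu>\mu$.
\begin{enumerate}[(a)]
\item If $\mu$ is new, then $F_{s,\nu}$ is invariant along $v(\mu)$.
\item If $P$ is autonomous and $\mu$ is the least non-zero exponent of $s$,
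then $F_{s,\nu}$ is invariant along $v(\mu-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $t\in\CC$, choose a $\QQ$-linear map $\varphi\colon\RR\to\CC$ with
$\varphi(\mu)=t/c_\mu$ which vanishes on $\supp P$, on $\eps$ and on the
exponents of $s$ below $\mu$. Apply term by term the substitution
\[
  \sigma(x^\alpha)=x^\alpha\exp\big(\varphi(\alpha)\,x^{\nu-\mu}\big)
  =x^\alpha+x^{\alpha+\nu-\mu}\big(\varphi(\alpha)+o(1)\big).
\]
Since $\nu>\mu$ and $\varphi$ is additive, this defines a $\CC$-algebra
endomorphism of $\Omega$ which preserves leading terms. It fixes the
coefficients of $P$ and the terms of $s^{(\kappa)}$ of exponent less than
$\mu-\eps\kappa$. Also
$c_\mu\delta_\mu^{(\kappa)}\varphi(\mu-\eps\kappa)=t\,\delta_\mu^{(\kappa)}$,
so that
\[
  \sigma(s^{(\kappa)})=s^{(\kappa)}
  +x^{\nu-\eps\kappa}\big(t\,\delta_\mu^{(\kappa)}+o(1)\big).
\]
Hence, for every $y\in\CC^{n+1}$,
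\[
  \sigma\big(P_{s,\nu}(y)\big)=P_{s,\nu}\big(y+t\,v(\mu)+o(1)\big).
\]
By \eqref{eq:initial}, the coefficient of $x^\lambda$ is $F_{s,\nu}(y)$ on the
left and $F_{s,\nu}(y+t\,v(\mu))$ on the right.

(b) Take instead $\varphi(\alpha)=t\alpha/(\mu c_\mu)$. The coefficients and
terms that $\sigma$ has to fix are now constants, and
$c_\mu\delta_\mu^{(\kappa)}\varphi(\mu-\kappa)=t\,\delta_{\mu-1}^{(\kappa)}$.
The rest is unchanged.
\end{proof}

\section{Rational Rank and Convergence of Solutions}\label{sec:rank}

The following are Theorem 1 of \cite{CF}, with the correction described in the
introduction, and Theorem 2 of \cite{CF}.

\begin{theorem}\label{th:rank}
Let $0\neq P\in\Omega[y_0,\ldots,y_n]$ and let $s\in\Omega$ satisfy $P(s)=0$.
Then $m(s)\leq n$, unless $(P,s)$ is exceptional, in which case
$m(s)\leq n+1$.
\end{theorem}

\begin{theorem}\label{th:conv}
Let $0\neq P\in\CC[x,y_0,\ldots,y_n]$ and let $s\in\Omega$ satisfy $P(s)=0$ and
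$m(s)=n$. For some $\rho>0$, the series $s$ converges absolutely and uniformly
on every sector of $0<|x|\leq\rho$ of opening less than $2\pi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
Let $M(s)$ be the set of new exponents of $s$. If $P$ is autonomous and $s$ is
not constant, add to it the number $\mu-1$ of Lemma~\ref{le:inv}(b), which is
smaller than every new exponent.

Suppose that $M(s)$ contains $n+1$ distinct numbers. For large $\nu$,
Lemma~\ref{le:inv} makes $F_{s,\nu}$ invariant along a basis of $\CC^{n+1}$,
hence a non-zero constant. But $P_{s,\nu}(0)=P(s)=0$ gives $F_{s,\nu}(0)=0$.
Therefore $\#M(s)\leq n$.

It remains to count. The new exponents form a basis of
\[
  \angles{\supp s\cup\supp P\cup\{\eps\}}\big/\angles{\supp P\cup\{\eps\}}.
\]
Their number is $m(s)-1$ if
$\eps\in\angles{\supp s\cup\supp P}\setminus\angles{\supp P}$, and $m(s)$
otherwise. In the first case, either $(P,s)$ is exceptional, or $P$ is
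autonomous and $M(s)$ has its additional element. So $m(s)\leq\#M(s)$ for
non-exceptional pairs, and $m(s)=\#M(s)+1$ for exceptional ones.
\end{proof}

\begin{remark}\label{re:low}
For $n\leq1$, inequality \eqref{eq:bound} holds for exceptional pairs too. If
$n=0$, the operator plays no role. If $n=1$, we must show that there is no new
exponent. Let $\alpha$ be the least non-zero exponent of $s$, and let
$\psi\colon\RR\to\QQ$ be $\QQ$-linear, zero on $\supp P$, with $\psi(1)=1$. The
proof of Lemma~\ref{le:inv}, with $\alpha$ in place of $\mu$ and
$\varphi=t\psi/c_\alpha$, gives invariance along the non-zero vector
$(\psi(\alpha),\alpha\psi(\alpha)-\alpha)$. If $\mu$ were new, this vector would
be proportional to $v(\mu)=(1,\mu)$, because $F_{s,\nu}$ is not constant. Then
$\psi(\alpha)\neq0$ and $\mu=\alpha-\alpha/\psi(\alpha)$ would be a rational
multiple of the smaller exponent $\alpha$, a contradiction.
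\end{remark}

This completes the proof of the bound. The definition of $M(s)$ and the count
did not use $P(s)=0$, and $M(r)\subset M(s)$ whenever $r$ is a truncation of
$s$. We therefore get a description of initial forms in maximal rank.

\begin{corollary}\label{co:ell}
Let $r\neq0$ be a finite sum such that $(P,r)$ is not exceptional and
$m(r)\geq n$. There are $\mu_1,\ldots,\mu_n\leq\max\supp r$ and a linear form
$\ell$ on $\CC^{n+1}$, with
\[
  \ell(v(\alpha))=\prod_{j=1}^n(\delta_\alpha-\delta_{\mu_j})
  \qquad(\alpha\in\RR),
\]
such that $F_{s,\nu}$ is a polynomial in $\ell$ whenever $r$ is a truncation of
$s$ and $\nu>\max\supp r$.
\end{corollary}

\begin{proof}
Take distinct $\mu_1,\ldots,\mu_n\in M(r)$. The product is a linear combination
of $\delta_\alpha^{(0)},\ldots,\delta_\alpha^{(n)}$, and this defines $\ell$.
Its kernel is spanned by the $v(\mu_j)$, along which $F_{s,\nu}$ is invariant.
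\end{proof}

We shall use two immediate properties of $P_{s,\nu}$. First, for
$u=\sum u_\alpha x^\alpha$,
\begin{equation}\label{eq:shift}
  P_{s+u,\nu}(y)=P_{s,\nu}\Big(y+\sum u_\alpha\,v(\alpha)\,x^{\alpha-\nu}\Big).
\end{equation}
Second, let $h_k(s)$ be the order in $x$ of the homogeneous part of degree $k$
of $P_{s,0}$, so that $h_0(s)=\ord P(s)$. As
$P_{s,\nu}(y)=P_{s,0}(x^\nu y)$,
\begin{equation}\label{eq:degrees}
  \text{the degrees occurring in $F_{s,\nu}$ are the $k$ which minimize
  $h_k(s)+k\nu$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
We may suppose that $s$ has infinitely many terms. If all the
$\partial P/\partial y_\kappa$ vanish at $s$, replace $P$ by a non-zero one of
them; this lowers the degree and does not lower $m(s)$. So we may assume
$h_1(s)<\infty=h_0(s)$. No pair is exceptional here, since $\angles{\supp P}$
is $0$ or $\QQ$. Apply Corollary~\ref{co:ell} to a long truncation of $s$.
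By \eqref{eq:degrees}, we can fix $\nu>\max(0,\mu_1,\ldots,\mu_n)$ such that
$F_{s,\nu}$ is a constant multiple of $\ell$.

Let $r=\sum_{\alpha\leq\nu}c_\alpha x^\alpha$ and
$z=\sum_{\alpha>\nu}c_\alpha v(\alpha)x^{\alpha-\nu}$. By \eqref{eq:shift},
$F_{r,\nu}=F_{s,\nu}$ and $P_{r,\nu}(z)=0$. The last equation thus reads
\[
  \ell(z)=G(z),
\]
where the coefficients of the polynomial $G$ are finite linear combinations of
positive powers of $x$. With the maximum norm on $\CC^{n+1}$, there is $C$ such
that
\[
  |v(\alpha)|\leq C\,|\ell(v(\alpha))|\qquad(\alpha\geq\nu).
\]
Indeed, the quotient is continuous on $[\nu,\infty)$. It is bounded at infinity
because either $|\delta_\alpha|\to\infty$, or $\delta_\alpha=q^\alpha\to0$ and
no $\delta_{\mu_j}$ is zero.

On finite sums with scalar or vector coefficients, put
$\|\sum a_\beta x^\beta\|=\sum|a_\beta|\rho^\beta$. This norm is
submultiplicative, so we can fix $\rho>0$ so small that $\|w\|\leq1$ implies
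$C\|G(w)\|\leq1$. Let $z_k$ be the sum of the first $k$ terms of $z$. Since
$\ord(G(z)-G(z_k))>\ord(z-z_k)$, the sum $\ell(z_{k+1})$ is a truncation of
$G(z_k)$. Hence
\[
  \|z_{k+1}\|\leq C\|\ell(z_{k+1})\|\leq C\|G(z_k)\|,
\]
and $\|z_k\|\leq1$ for all $k$, by induction from $z_0=0$. As
$|v(\alpha)|\geq1$, we conclude that
$\sum_{\alpha>\nu}|c_\alpha|\rho^\alpha\leq\rho^\nu$.
\end{proof}

\section{Completion of Admissible Polynomials}\label{sec:compl}

A finite sum $r\neq0$ is \emph{admissible} if each of its terms $c\,x^\nu$
satisfies $F_{\bar r,\nu}(c\,v(\nu))=0$, where $\bar r$ is the sum of the
preceding terms. This is the notion used in \cite{CF}: the form
$F_{\bar r,\nu}$ collects the terms on the face of co-slope $\nu$ of the Newton
polygon of $P$ translated by $\bar r$, and $c\mapsto F_{\bar r,\nu}(c\,v(\nu))$
is the characteristic polynomial of that face. The next result is Theorem 3 of
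\cite{CF}. Section~\ref{sec:ex} shows that exceptional pairs must be excluded.

\begin{theorem}\label{th:compl}
Let $r$ be admissible, with $(P,r)$ not exceptional and $m(r)\geq n$. Then some
solution $s\in\Omega$ of $P=0$ has $r$ as a truncation, and $m(r)=n$.
\end{theorem}

\begin{proof}
Take $\ell$ from Corollary~\ref{co:ell}. Starting from $r_0=r$, we construct
finite sums $r_i$, with largest exponent $\nu_i$, such that $F_i=F_{r_i,\nu_i}$
vanishes at $0$. For $i=0$ this follows from admissibility and
\eqref{eq:shift}. If $P(r_i)=0$, we stop with $s=r_i$. Otherwise put
\[
  \nu_{i+1}=\max_{k\geq1}\frac{h_0(r_i)-h_k(r_i)}{k},
  \qquad H_i=F_{r_i,\nu_{i+1}}.
\]
By \eqref{eq:degrees}, $\nu_{i+1}>\nu_i$, and $H_i$ is non-constant with
$H_i(0)\neq0$. As $H_i$ is a polynomial in $\ell$ and
$\ell(v(\nu_{i+1}))\neq0$, there is $c_{i+1}\neq0$ with
$H_i(c_{i+1}v(\nu_{i+1}))=0$. Set $r_{i+1}=r_i+c_{i+1}x^{\nu_{i+1}}$. Then
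$F_{i+1}(y)=H_i(y+c_{i+1}v(\nu_{i+1}))$ vanishes at $0$.

Suppose that the construction never stops. By \eqref{eq:degrees},
$\deg F_{i+1}=\deg H_i$ is at most the lowest degree occurring in $F_i$. After
discarding finitely many steps and renumbering, all the $F_i$ are therefore
homogeneous of the same degree $d\geq1$, hence constant multiples of $\ell^d$.
Each $H_i$ is then a constant multiple of $(\ell-b_i)^d$ with $b_i\neq0$, so the
degrees $0$, $d-1$ and $d$ occur in it.

Let $\beta_i=\nu_i-\nu_0$ and $Q_i=x^{-\lambda}P_{r_i,\nu_0}$, where $x^\lambda$
is the lowest power in $P_{r_0,\nu_0}$. By \eqref{eq:shift},
\begin{equation}\label{eq:Q}
  Q_i(y)=Q_0\Big(y+\sum_{j=1}^{i}c_j\,v(\nu_j)\,x^{\beta_j}\Big)=F_0(y)+o(1),
\end{equation}
so the part of degree $d$ of $Q_i$ has order $0$. Now $H_i$ is the coefficient
of the lowest power of $x$ in $Q_i(x^{\beta_{i+1}}y)$. Hence the parts of $Q_i$
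of degrees $d-1$ and $0$ have orders $\beta_{i+1}$ and $d\beta_{i+1}$. In
particular $\beta_{i+1}\in\supp Q_i$. By \eqref{eq:Q} and induction, every
$\beta_i$ lies in the monoid generated by $\supp Q_0\subset[0,\infty)$, which
has finitely many elements below any bound. Thus $\beta_i\to\infty$, and the
$r_i$ are truncations of some $s\in\Omega$. Since
$\ord P(r_i)=\lambda+d\beta_{i+1}\to\infty$, we have $P(s)=0$.

In either case, $m(r)\leq\#M(r)\leq\#M(s)\leq n$ by the proof of
Theorem~\ref{th:rank}.
\end{proof}

\section{Examples}\label{sec:ex}

Here the operator is $d/dx$. We first show that the value $m(s)=n+1$ occurs for
every $n\geq2$. Choose algebraically independent positive reals
$e_1,\ldots,e_n$ and put
\[
  \alpha=-\frac{\prod_j e_j}{\prod_j(1+e_j)-\prod_j e_j},
  \qquad \Pi(T)=\prod_{j=1}^n(T-\alpha-e_j).
\]
The denominator is a non-constant polynomial with constant term $1$, so
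$\alpha$ is not a polynomial in the $e_j$ over $\QQ$. Hence
$1,\alpha,e_1,\ldots,e_n$ are linearly independent over $\QQ$.

Among the polynomials $p$ of degree at most $n$, the condition
$\alpha\,p(\alpha-1)=(\alpha-1)\,p(\alpha)$ defines a hyperplane. It contains
$\Pi$, by the choice of $\alpha$. Since
$\alpha\,\delta_{\alpha-1}^{(\kappa)}=(\alpha-\kappa)\,\delta_\alpha^{(\kappa)}$,
it has the basis
$p_\kappa(T)=\delta_T^{(\kappa)}+(\kappa-1)\,\delta_\alpha^{(\kappa)}$,
$1\leq\kappa\leq n$. Write $\Pi=\sum A_\kappa p_\kappa$, so that $A_n=1$, and
let
\[
  P=\sum_{\kappa=1}^nA_\kappa
  \big(x^{\kappa(1-\alpha)}\,y_0^{\kappa-1}\,y_\kappa-\delta_\alpha^{(\kappa)}\big),
  \qquad
  s=\sum_{i\in\mathbb{Z}_{\geq0}^n}u_i\,x^{\alpha+i\cdot e},\quad u_0=1.
\]
The exponents of $P(s)$ have the form $i\cdot e$, and its constant term is zero.
For $i\neq0$, the coefficient of $x^{i\cdot e}$ is $\Pi(\alpha+i\cdot e)\,u_i$
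plus a polynomial without constant term in the $u_{i'}$ with $0<|i'|<|i|$. The
factor $\Pi(\alpha+i\cdot e)$ vanishes exactly when $|i|=1$. So we may take
$u_i=1$ for $|i|=1$ and solve recursively for the others. The resulting solution
has
\[
  \angles{\supp P}=\QQ\,(1-\alpha),\qquad
  \angles{\supp s\cup\supp P}=\angles{1,\alpha,e_1,\ldots,e_n},
\]
and hence $m(s)=n+1$.

Algebraic independence served only to ensure linear independence, so explicit
instances are easy to give. With $\alpha=-\sqrt2$, $a=\sqrt3$ and
$b=\alpha(\alpha-1)/a$, the equation
\[
  y\,y''+(1-a-b)\,x^{\alpha-1}\,y'=\alpha(\alpha-a-b)\,x^{2\alpha-2}
\]
has a solution $s=x^\alpha+x^a+x^b+\cdots$ with $m(s)=3$. The step of \cite{CF}
that fails here is the computation of the leading term of
$\mathcal{D}_j(\bar s^{(\kappa)})$, which for $\eps=1$ presupposes that the
derivation $\mathcal{D}_j$ annihilates $x$. The same step affects autonomous
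equations, for which Lemma~\ref{le:inv}(b) supplies the missing direction.

Finally, completion can fail for an exceptional pair already in order one. Let
$\alpha>0$ be irrational and $P=x^{\alpha+1}y_1-\alpha y_0^2+y_0^3$. Then
$r=x^\alpha$ is admissible, $m(r)=1$ and $P(r)=x^{3\alpha}$. For
$s=x^\alpha+c\,x^\eta+\cdots$ with $c\neq0$ and $\eta>\alpha$,
\[
  P(s)=x^{3\alpha}+x^{\alpha+\eta}\big(c\,(\eta-2\alpha)+o(1)\big).
\]
This has order $\alpha+\min(\eta,2\alpha)$, so no solution begins with $r$.

\end{document}
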